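\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,bmargin=2.5cm,tmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\tildel}{\tilde\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the spectral inequality for the Landau operator]{A short proof of the spectral inequality on thick sets for the Landau operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the spectral inequality of Pfeiffer and T\"aufer, which bounds the $L^2$-norm of a function of bounded energy for the Landau operator by its $L^2$-norm on a thick set.
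The value of the function at each point is estimated by Lagrange interpolation along a single ray, and the interpolation error is absorbed after integration.
No covering argument, Sobolev embedding, Remez inequality or complex analysis is needed.
We recover the full dependence on the energy, the magnetic field and the thickness parameters, with small explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Landau operator}
\[
H_B = (i\nabla + A)^2,
\qquad
A(x) = \frac B2 \begin{pmatrix} -x_2 \\ x_1 \end{pmatrix},
\]
is the Hamiltonian of a charged particle confined to a plane and exposed to a homogeneous magnetic field $B>0$.
Its spectrum is made up of the \emph{Landau levels} $(2k+1)B$, $k \in \NN_0$, each of infinite multiplicity~\cite{Fock,Landau}.

This note is about \emph{spectral inequalities}
\begin{equation}\label{eq:intro}
\lVert f\rVert_{L^2(\RR^2)}^2 \leq C(E,B,S)\, \lVert f\rVert_{L^2(S)}^2
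\quad\text{for all } f \in \ran \mathbf 1_{(-\infty,E]}(H_B).
\end{equation}
Pfeiffer and T\"aufer~\cite{PT} showed that, for $E \geq B$, such an inequality holds exactly when $S$ is \emph{thick}.
Their main theorem bounds $C(E,B,S)$ in terms of all parameters, and they apply it to the control of the magnetic heat equation and to random Schr\"odinger operators.
Our purpose is to reprove that theorem by a much shorter argument.

Without a magnetic field, \eqref{eq:intro} is the Logvinenko--Sereda theorem~\cite{LS}, whose sharp form is due to Kovrijkine~\cite{K}; see~\cite{ES} for an abstract version of his method.
For a single Landau level, a quantitative bound was obtained by Jaming and Speckbacher~\cite{JS} in the language of time-frequency analysis.
The proof in~\cite{PT} adapts Kovrijkine's method in four steps.
First, Bernstein inequalities for magnetic derivatives are derived from a recursion in the algebra which these derivatives generate.
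Second, they are converted into $L^1$-bounds for ordinary derivatives of $\lvert f\rvert^2$, and a Sobolev embedding gives a holomorphic extension of $\lvert f\rvert^2$ to $\CC^2$.
Third, the plane is divided into good and bad rectangles.
Fourth, good rectangles are treated with Kovrijkine's local lemma, which rests on the Remez inequality, Blaschke products, Harnack's inequality and Jensen's formula.
\"Ozcan and T\"aufer~\cite{OT} have recently extended this strategy to higher dimensions.

In our proof, the first step takes a few lines, and the other three are replaced by one pointwise inequality (Proposition~\ref{prop:pointwise}).
Along a ray issuing from a point $x$, a phase factor turns magnetic derivatives into ordinary ones.
We choose the ray so that $f$ is small on a definite part of it, and recover $f(x)$ by interpolation from that part.
The error is controlled by high magnetic derivatives of $f$ \emph{at the same point $x$}.
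Its $L^2$-norm can therefore be read off from the Bernstein inequalities, and it is at most half the norm of $f$.

The individual tools are known.
The magnetic Bernstein inequalities are due to~\cite{PT}; we prove them with ladder operators, as is done for the harmonic oscillator in~\cite{BJPS}.
Interpolation at well-separated points of a measurable set is a classical route to Remez-type bounds, see~\cite{NSV}, and Remez-type bounds with a remainder term are studied in~\cite{Y}.
The selection of a ray goes back at least to~\cite{BG} and is also used in~\cite{K,PT}.
Integration over all centres in place of a tiling appears in~\cite{JS}.
For $B=0$, Marbach~\cite[Appendix~A.5]{M} has given a proof which uses neither good and bad cells nor Harnack's inequality, so we claim no priority for avoiding these two devices.
Our contribution is the pointwise magnetic estimate and the short proof it permits.

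Section~\ref{sec:results} states the results.
The Bernstein inequalities are proved in Section~\ref{sec:Bernstein} and the main theorem in Section~\ref{sec:proof}.
Section~\ref{sec:bounded} carries the argument over to boxes.

\section{Definitions and main results}\label{sec:results}

We write $\lvert\cdot\rvert$ for the Euclidean norm, and $\vol$ and $\vol_1$ for Lebesgue measure in dimensions two and one.
Unless indicated otherwise, $\lVert\cdot\rVert$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\RR^2)$.

\begin{definition}
Given $\ell=(\ell_1,\ell_2)\in(0,\infty)^2$ and $\rho\in(0,1]$, we call a measurable set $S\subseteq\RR^2$ \emph{$(\ell,\rho)$-thick} if $\vol(S\cap Q)\geq\rho\vol(Q)$ whenever $Q$ is a translate of $[0,\ell_1]\times[0,\ell_2]$.
\end{definition}

\begin{definition}
The \emph{magnetic derivatives} are
\[
\tildel_1=i\partial_1-\frac B2x_2,
\qquad
\tildel_2=i\partial_2+\frac B2x_1 .
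\]
For $\alpha\in\{1,2\}^n$ and smooth $f$ we put $\tildel^\alpha=\tildel_{\alpha_1}\cdots\tildel_{\alpha_n}$ and
\[
D_nf(x)=\Bigl(\sum_{\alpha\in\{1,2\}^n}\lvert\tildel^\alpha f(x)\rvert^2\Bigr)^{1/2},
\qquad D_0 f = \lvert f\rvert .
\]
\end{definition}

Thus $H_B=\tildel_1^2+\tildel_2^2$. As usual, $H_B$ is realized as the self-adjoint closure of this expression on the Schwartz space.

\begin{theorem}\label{thm:main}
Let $B,E>0$ and let $S\subseteq\RR^2$ be $(\ell,\rho)$-thick. Then every $f\in\ran\mathbf 1_{(-\infty,E]}(H_B)$ satisfies
\[
\lVert f\rVert_{L^2(\RR^2)}^2
\leq
\left(\frac{22}{\rho}\right)^{1+18\lvert\ell\rvert\sqrt E+162\lvert\ell\rvert^2B}
\lVert f\rVert_{L^2(S)}^2 .
\]
\end{theorem}

Two comments are in order.
\begin{enumerate}
\item
\textbf{This is the main theorem of~\cite{PT} at full strength.}
The constant there reads $(C_1/\rho)^{C_2+C_3\lvert\ell\rvert_1\sqrt E+C_4\lvert\ell\rvert_1^2B}$ with $\lvert\ell\rvert_1=\ell_1+\ell_2\geq\lvert\ell\rvert$.
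So one may take $C_1=22$, $C_2=1$, $C_3=18$ and $C_4=162$.
\item
\textbf{The value $C_2=1$ cannot be lowered.}
Let $E \geq B$, fix $f\neq0$, and let $S$ be $(\ell_1\ZZ\times\ell_2\ZZ)$-periodic with density $\rho$.
The average of $\lVert f\rVert_{L^2(S+y)}^2$ over $y$ in a period cell is $\rho\lVert f\rVert^2$.
Hence the constant is at least $1/\rho$, however small $\ell$ is.
\end{enumerate}

The same proof applies to the operator $H_{B,L}$ on $\Lambda_L=(0,L_1)\times(0,L_2)$ with magnetic periodic boundary conditions, defined in Section~\ref{sec:bounded}.

\begin{theorem}\label{thm:bounded}
Let $B,E>0$ and let $S\subseteq\RR^2$ be $(\ell,\rho)$-thick.
Suppose that $L_1\geq\ell_1$, $L_2\geq\ell_2$ and $BL_1L_2\in2\pi\ZZ$.
Then every $f\in\ran\mathbf 1_{(-\infty,E]}(H_{B,L})$ satisfies
\[
\lVert f\rVert_{L^2(\Lambda_L)}^2
\leq
\left(\frac{88}{\rho}\right)^{1+36\lvert\ell\rvert\sqrt E+648\lvert\ell\rvert^2B}
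\lVert f\rVert_{L^2(S\cap\Lambda_L)}^2 .
\]
\end{theorem}

\section{Magnetic Bernstein inequalities}\label{sec:Bernstein}

Let $\cV$ be the space of functions $p\psi$, where $p$ is a polynomial in $x_1,x_2$ and $\psi(x)=\euler^{-B\lvert x\rvert^2/4}$.
It consists of real analytic Schwartz functions and is invariant under $\tildel_1,\tildel_2$.
It is dense in $L^2(\RR^2)$, being the span of the rescaled Hermite functions.
Since
\[
H_B(p\psi)=\bigl(-\Delta p+Bx\cdot\nabla p+iB(x_1\partial_2-x_2\partial_1)p+Bp\bigr)\psi ,
\]
the operator $H_B$ preserves each of the finite-dimensional subspaces $\{p\psi\colon\deg p\leq k\}$.
It therefore has an orthonormal eigenbasis in $\cV$, as is well known~\cite{Fock}.
Consequently,
\[
\cV_E:=\operatorname{span}\{g\in\cV\colon H_Bg=\mu g\text{ for some }\mu\leq E\}
\]
is a dense subspace of $\ran\mathbf 1_{(-\infty,E]}(H_B)$, and it suffices to prove Theorem~\ref{thm:main} for $f\in\cV_E$.

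\begin{lemma}\label{lem:Bernstein}
For $E>0$, $f\in\cV_E$ and $n\geq1$ we have $\lVert D_nf\rVert\leq(E+Bn)^{n/2}\lVert f\rVert$.
\end{lemma}

\begin{proof}
From $[\tildel_1,\tildel_2]=iB$ we get $[H_B,\tildel_1]=-2iB\tildel_2$ and $[H_B,\tildel_2]=2iB\tildel_1$.
So the operators $a_\pm=\tildel_1\mp i\tildel_2$ satisfy $H_Ba_\pm=a_\pm(H_B\pm2B)$ on $\cV$.
Hence $a_\pm$, and with them $\tildel_1$ and $\tildel_2$, map $\cV_E$ into $\cV_{E+2B}$, for every $E$.
For $\alpha\in\{1,2\}^k$, the function $g=\tildel^\alpha f$ thus lies in $\cV_{E+2Bk}$, and integration by parts gives
\[
\lVert\tildel_1g\rVert^2+\lVert\tildel_2g\rVert^2=\langle g,H_Bg\rangle\leq(E+2Bk)\lVert g\rVert^2 .
\]
Summing over $\alpha$ yields $\lVert D_{k+1}f\rVert^2\leq(E+2Bk)\lVert D_kf\rVert^2$.
Finally, $\prod_{k=0}^{n-1}(E+2Bk)\leq(E+Bn)^n$ by the inequality of arithmetic and geometric means.
\end{proof}

\section{Spectral inequality for the Landau operator}\label{sec:proof}

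\subsection{Interpolation and pointwise estimate}

We start in one variable.

\begin{lemma}\label{lem:interpolation}
Let $\varphi\colon\RR\to\CC$ be real analytic, $c_n=\varphi^{(n)}(0)/n!$, and let $T\subseteq[0,1]$ be compact with $\vol_1(T)\geq\sigma>0$.
Then, for every $m\in\NN_0$,
\[
\lvert\varphi(0)\rvert\leq\left(\frac{2\euler}{\sigma}\right)^m\max_T\lvert\varphi\rvert+\sum_{n>m}2^n\lvert c_n\rvert .
\]
\end{lemma}

\begin{proof}
We may assume that the series converges, so that $\varphi(t)=\sum_n c_nt^n$ for $\lvert t\rvert<2$.
Multiplying $\varphi$ by a constant of modulus one and taking the real part, we may also assume that $\varphi$ is real-valued.

The function $h(t)=\vol_1(T\cap[0,t])$ is $1$-Lipschitz and constant on each component of $[0,1] \setminus T$.
So it takes every value in $[0,\sigma]$ at some point of $T$.
For $m\geq1$, pick $t_0,\dots,t_m\in T$ with $h(t_j)=j\sigma/m$.
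Then $\lvert t_j-t_k\rvert\geq\lvert j-k\rvert\sigma/m$, and therefore
\[
\sum_{j=0}^m\prod_{k\neq j}\frac{1}{\lvert t_j-t_k\rvert}
\leq\Bigl(\frac m\sigma\Bigr)^m\sum_{j=0}^m\frac1{j!\,(m-j)!}
=\frac{(2m/\sigma)^m}{m!}
\leq\left(\frac{2\euler}\sigma\right)^m .
\]
For $m=0$, pick any $t_0\in T$; the two ends of this chain then equal $1$.
By Lagrange's interpolation formula with remainder, there is $\xi\in[0,1]$ such that
\[
\varphi(0)=\sum_{j=0}^m\varphi(t_j)\prod_{k\neq j}\frac{-t_k}{t_j-t_k}
+\frac{\varphi^{(m+1)}(\xi)}{(m+1)!}\prod_{k=0}^m(-t_k).
\]
The claim follows because $\lvert t_k\rvert\leq1$ and
\[
\frac{\lvert\varphi^{(m+1)}(\xi)\rvert}{(m+1)!}\leq\sum_{n>m}\binom n{m+1}\lvert c_n\rvert\leq\sum_{n>m}2^n\lvert c_n\rvert .
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:pointwise}
Let $S$ be $(\ell,\rho)$-thick, let $f\colon\RR^2\to\CC$ be real analytic, and define $\lambda(x)\geq0$ by
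\[
\lambda(x)^2=\frac{2}{\rho\vol(Q)}\int_Q\bigl(\mathbf 1_S\lvert f\rvert^2\bigr)(x+y)\,\drm y,
\qquad
Q=\Bigl[-\frac{\ell_1}2,\frac{\ell_1}2\Bigr]\times\Bigl[-\frac{\ell_2}2,\frac{\ell_2}2\Bigr].
\]
Then, for all $x\in\RR^2$ and $m\in\NN_0$,
\begin{equation}\label{eq:pointwise}
\lvert f(x)\rvert\leq\left(\frac{8\euler}{\rho}\right)^m\lambda(x)+\sum_{n>m}\frac{\lvert\ell\rvert^n}{n!}D_nf(x).
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$. We first choose a ray.
By thickness, $S\cap(x+Q)$ has measure at least $\rho\vol(Q)$.
By Chebyshev's inequality, the part of it where $\lvert f\rvert>\lambda(x)$ has measure at most $\rho\vol(Q)/2$.
So the compact set
\[
W=\{y\in Q\colon\lvert f(x+y)\rvert\leq\lambda(x)\}
\]
has measure at least $\rho\vol(Q)/2$.
Let $y_\theta$ be the point of $\partial Q$ with polar angle $\theta$, and put $T_\theta=\{t\in[0,1]\colon ty_\theta\in W\}$.
In polar coordinates,
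\[
\vol(W)=\int_0^{2\pi}\lvert y_\theta\rvert^2\int_{T_\theta}t\,\drm t\,\drm\theta
\leq\int_0^{2\pi}\lvert y_\theta\rvert^2\vol_1(T_\theta)\,\drm\theta,
\qquad
\int_0^{2\pi}\lvert y_\theta\rvert^2\,\drm\theta=2\vol(Q).
\]
Hence $\vol_1(T_\theta)\geq\rho/4$ for some $\theta$. Fix this $\theta$ and write $y=y_\theta$.

Next, we remove the magnetic potential along this ray.
As $y\cdot A(y)=0$, the number $\omega=y\cdot A(x+ty)$ does not depend on $t$.
So, for every smooth $g$,
\[
i\frac{\drm}{\drm t}\Bigl(\euler^{-i\omega t}g(x+ty)\Bigr)
=\euler^{-i\omega t}\bigl((y_1\tildel_1+y_2\tildel_2)g\bigr)(x+ty).
\]
Put $\varphi(t)=\euler^{-i\omega t}f(x+ty)$.
Using this identity $n$ times, then the Cauchy--Schwarz inequality and $\lvert y\rvert\leq\lvert\ell\rvert/2$, we find
\[
\lvert\varphi^{(n)}(0)\rvert
=\Bigl\lvert\sum_{\alpha\in\{1,2\}^n}y_{\alpha_1}\cdots y_{\alpha_n}\,\tildel^\alpha f(x)\Bigr\rvert
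\leq\Bigl(\frac{\lvert\ell\rvert}2\Bigr)^nD_nf(x).
\]
Moreover, $\varphi(0)=f(x)$ and $\lvert\varphi\rvert\leq\lambda(x)$ on $T_\theta$.
Lemma~\ref{lem:interpolation} with $T=T_\theta$ and $\sigma=\rho/4$ now gives~\eqref{eq:pointwise}.
\end{proof}

The ray no longer appears in~\eqref{eq:pointwise}, so it need not be chosen measurably in $x$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

Let $f\in\cV_E$.
Fubini's theorem gives $\lVert\lambda\rVert^2=\frac2\rho\lVert f\rVert_{L^2(S)}^2$.
Taking $L^2$-norms in~\eqref{eq:pointwise} and using Lemma~\ref{lem:Bernstein}, we obtain
\begin{equation}\label{eq:absorb}
\lVert f\rVert
\leq\left(\frac{8\euler}\rho\right)^m\sqrt{\frac2\rho}\,\lVert f\rVert_{L^2(S)}
+\sum_{n>m}\frac{\lvert\ell\rvert^n(E+Bn)^{n/2}}{n!}\,\lVert f\rVert .
\end{equation}
Choose $m=\lfloor K\rfloor$, where $K=9\lvert\ell\rvert\sqrt E+81\lvert\ell\rvert^2B$.
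Every integer $n>m$ exceeds $K$. In particular $\lvert\ell\rvert\sqrt E\leq n/9$, whence
\[
\lvert\ell\rvert^2(E+Bn)\leq\frac n9\lvert\ell\rvert\sqrt E+n\lvert\ell\rvert^2B=\frac{nK}{81}\leq\Bigl(\frac n9\Bigr)^2 .
\]
Since $n!\geq(n/\euler)^n$, the sum in~\eqref{eq:absorb} is at most $\sum_{n\geq1}(\euler/9)^n\leq\sum_{n\geq1}3^{-n}=\frac12$.
We absorb the last term of~\eqref{eq:absorb} into the left-hand side, square, and use $8\euler<22$:
\[
\lVert f\rVert^2\leq\frac8\rho\left(\frac{8\euler}\rho\right)^{2m}\lVert f\rVert_{L^2(S)}^2
\leq\left(\frac{22}\rho\right)^{1+2K}\lVert f\rVert_{L^2(S)}^2 .
\]
Both sides are continuous in $f\in L^2(\RR^2)$, so the inequality extends from $\cV_E$ to the whole spectral subspace.
\qed

\section{Bounded domains}\label{sec:bounded}

The \emph{magnetic translations} $(\Gamma_yf)(x)=\euler^{iy\cdot A(x)}f(x+y)$ commute with $\tildel_1$ and $\tildel_2$.
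The two operators $\Gamma_{(L_1,0)}$ and $\Gamma_{(0,L_2)}$ commute with each other exactly when $BL_1L_2\in2\pi\ZZ$.
This is the standard \emph{integer flux condition}; the translations and the condition are printed in a different form in~\cite{PT}.
Under this condition, we identify $L^2(\Lambda_L)$ with the space of locally square integrable functions on $\RR^2$ fixed by both operators.
We let $H_{B,L}$ act as $\tildel_1^2+\tildel_2^2$ on those which are locally in $H^2$.

We use two standard facts.
As a magnetic Laplacian on a compact torus, $H_{B,L}$ is self-adjoint with compact resolvent.
Its eigenfunctions are real analytic on $\RR^2$, as are all solutions of homogeneous elliptic equations with real analytic coefficients~\cite[Theorem~8.6.1]{H}.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Now let $\cV$ be the space of real analytic functions fixed by $\Gamma_{(L_1,0)}$ and $\Gamma_{(0,L_2)}$, and define $\cV_E$ as before.
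Then $\cV$ is invariant under $\tildel_1,\tildel_2$, and $\cV_E=\ran\mathbf 1_{(-\infty,E]}(H_{B,L})$.
For $u,v\in\cV$, the product $u\bar v$ is periodic, so integration by parts on $\Lambda_L$ produces no boundary terms.
Lemma~\ref{lem:Bernstein} and its proof therefore hold with norms in $L^2(\Lambda_L)$.

Let $S'=(S\cap\Lambda_L)+(L_1\ZZ\times L_2\ZZ)$.
Since $\ell_j\leq L_j$, every interval of length $2\ell_j$ contains an interval of length $\ell_j$ lying in some $[kL_j,(k+1)L_j]$, $k \in \ZZ$.
Hence $S'$ is $(2\ell,\rho/4)$-thick.
Apply Proposition~\ref{prop:pointwise} to $f\in\cV_E$ and $S'$, with these parameters.
As $\mathbf 1_{S'}\lvert f\rvert^2$ is periodic, Fubini's theorem gives
\[
\lVert\lambda\rVert_{L^2(\Lambda_L)}^2=\frac2{\rho/4}\lVert f\rVert_{L^2(S\cap\Lambda_L)}^2 .
\]
The computation of Section~\ref{sec:conclusion}, with norms taken over $\Lambda_L$ and $(\ell,\rho)$ replaced by $(2\ell,\rho/4)$, yields the claim.
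\end{proof}

\end{document}
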